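\documentclass[a4paper,twoside]{article}

\usepackage{amsmath,amssymb,latexsym}

\newcommand{\fR}{\mathbb{R}}
\newcommand{\fZ}{\mathbb{Z}}
\newcommand{\gl}{\mathbf{gl}}
\newcommand{\sltwo}{\mathbf{sl}(2,\fR)}
\newcommand{\Gl}{\mathbf{GL}}
\newcommand{\Or}{\mathbf{O}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[remark]{Example}

\title{Orbit Splitting of Linear Systems in Eigenspaces of Compact Groups of
(Anti)-Automorphisms}
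\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A similarity class of real linear maps may split into several orbits when only
structure preserving transformations are allowed. For structures defined by $p$
commuting (anti)-automorphisms of order two, Hoveijn, Lamb and Roberts bounded
the number of orbits of an indecomposable map by $2^p$. We find normal forms and
the exact number of orbits for every compact group of (anti)-automorphisms and
every map. For an indecomposable map this number is always $1$, $2$ or $4$. For
arbitrary maps in dimension $n\neq2$ its maximum is $n!$, and we also find the
maximum for each $p$. For maps with $r$ indecomposable summands the maximum is
$2^{2^{r/2+O(\log r)}}$. Finally we show that eigenspaces are the only type of
isotypic component in which the splitting is always finite.
\end{abstract}

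\tableofcontents

\section{Introduction}\label{sec:intro}
Fix a real vector space $V$ of dimension $n\geq1$ and a compact group $\Gamma$
which acts continuously on $\gl(V)$ by automorphisms and anti-automorphisms of
the associative product. A continuous character $\sigma:\Gamma\to\{\pm1\}$
records whether an element acts as an automorphism ($+1$) or as an
anti-automorphism ($-1$). A second continuous character $\mu:\Gamma\to\{\pm1\}$
selects an eigenspace. The eigenspace and the structure preserving group are
\begin{align*}
\g&=\{L\in\gl(V)\;|\;\gamma(L)=\mu(\gamma)L\text{ for all }\gamma\in\Gamma\},\\
\G&=\{g\in\Gl(V)\;|\;\gamma(g)=g^{\sigma(\gamma)}\text{ for all }\gamma\in\Gamma\},
\end{align*}
and $\G$ acts on $\g$ by similarity. The \emph{splitting number} $\nu(L)$ of
$L\in\g$ is the number of $\G$-orbits in the intersection of $\g$ with the
$\Gl(V)$-orbit of $L$. This article is about two questions:
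\begin{itemize}\itemsep 0pt
\item[i)] What are these $\G$-orbits, and how many are there?
\item[ii)] How large can $\nu(L)$ be?
\end{itemize}

\subsection*{Setting and Motivation}
Linear vector fields which are equivariant, reversible, Hamiltonian, or any
combination of these, form spaces of the type $\g$. The splitting number counts
the inequivalent systems which share their eigenvalues and Jordan structure with
a given one.

A \emph{decomposition} of $L\in\g$ is a set of nonzero idempotents
$\pi_1,\ldots,\pi_r$ which are fixed by $\Gamma$, commute with $L$, annihilate
each other and add up to $I$. Thus it splits $V$ into subspaces which are
invariant under $L$ and the symmetries, and orthogonal for the bilinear forms
involved. We shall see that all decompositions which cannot be refined have the
same number $r$ of terms. We call $r$ the \emph{length} of $L$, and we call $L$
\emph{indecomposable} if $r=1$.

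The Orbit Splitting Theorem of Hoveijn, Lamb \& Roberts
\cite[Sections 3.4 and 5]{hlr} gives $\nu(L)\leq2$ for one (anti)-automorphism of
order two, and $\nu(L)\leq2^p$ for $p$ commuting ones. It rests on an
Intersection Lemma which assumes indecomposability. The second example below
shows that the theorem needs this assumption too.

\begin{example}\label{ex:four}{\rm
Take $V=\fR^2$ with its symplectic form and the reversing symmetry
${\rm diag}(1,-1)$, so that $\Gamma=\fZ_2^2$. The reversible Hamiltonian maps are
$\left(\begin{smallmatrix}0&x\\y&0\end{smallmatrix}\right)$. The group $\G$
consists of the maps ${\rm diag}(c,c^{-1})$, which act by
$(x,y)\mapsto(c^2x,c^{-2}y)$. The nonzero nilpotent maps are indecomposable and
similar to each other. They fill the four half axes, so $\nu=4$.\hfill$\rhd$}
\end{example}

\begin{example}\label{ex:diag}{\rm
Let $\Gamma=\fZ_2^p$ act on $\fR^n$ by diagonal matrices, its $2^p$ characters
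having multiplicities $n_1,\ldots,n_{2^p}$. Let it act on $\gl(\fR^n)$ by
conjugation and take $\mu=1$. If $L\in\g$ has $n$ distinct real eigenvalues,
then a $\G$-orbit in its similarity class is a distribution of these eigenvalues
over the isotypic components. Hence $\nu(L)=n!/(n_1!\cdots n_{2^p}!)$. This
exceeds $2^p$ already for $p=1$ and $(n_1,n_2)=(2,1)$.\hfill$\rhd$}
\end{example}

Normal forms are known for many particular structures. Those for one bilinear
form go back to Williamson \cite{wil}, Springer \& Steinberg \cite{ss} and
Burgoyne \& Cushman \cite{bc}, and Sergeichuk \cite{ser} gave a general method
for systems of forms and maps. Melbourne \& Dellnitz \cite{md} treat equivariant
Hamiltonian maps. Hoveijn \cite{hov} treats reversible Hamiltonian maps, among
which the value $\nu=4$ was noted in \cite{hlr}. Spaces of structured maps are
described by Lamb \& Roberts \cite{lr}, Bernard \& LeClair \cite{bl} and Yang \&
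Yun \cite{yy}, and orbits in real cyclically graded Lie algebras by L\^e
\cite{le}. General finiteness theorems for intersections of orbits with fixed
point sets are due to Richardson \cite{ric}. Recently Zhu \cite{zhu} counted the
conjugacy classes of a real orthogonal group inside one similarity class. The
extension of the theory to compact groups and their isotypic components is
proposed in \cite[Sections 1 and 5]{hlr}. We know of no earlier bound for
$\nu(L)$ which is uniform in the group.

\subsection*{Main Results}
The Normal Form Theorem \ref{the:nf} describes the $\G$-orbits in $\g$ in terms
of representations of a compact group, and Proposition \ref{pro:count} gives an
exact formula for $\nu(L)$. From these we obtain three bounds. The first replaces
$2^p$ by an absolute constant, which is optimal by Example \ref{ex:four}.

\medskip\noindent\textbf{Orbit Splitting Theorem}\\
\emph{For every compact group $\Gamma$ and every indecomposable $L\in\g$ the
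number $\nu(L)$ is $1$, $2$ or $4$, and it is at most $|\Gamma|$.}

\medskip
The other two bounds do not assume indecomposability. Let $M(n,m)$ be the largest
multinomial coefficient $n!/(n_1!\cdots n_m!)$ with $n_i\geq0$ and $\sum n_i=n$,
and put $M(n,\infty)=n!$.

\medskip\noindent\textbf{Dimension Theorem}\\
\emph{Every $L\in\g$ satisfies $\nu(L)\leq M(n,|\Gamma|)\leq n!$, except that for
$n=2$ and $|\Gamma|\geq4$ the bound is $4$. For all $n$ and $p$ the bound is
attained by an action of $\fZ_2^p$.}

\medskip
For a single (anti)-automorphism of order two the optimal bound is therefore
$\binom{n}{\lfloor n/2\rfloor}$. For maps of length $r$ one might expect the
bound $4^rr!$, from choosing signs and permuting the summands. There is indeed a
bound which depends only on $r$, but it is far larger.

\medskip\noindent\textbf{Length Theorem}\\
\emph{Let $F(r)$ be the supremum of $\nu(L)$ over all $V$, all compact groups
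$\Gamma$, all eigenspaces and all $L$ of length $r$. Then $F(r)$ is finite and
$\log_2\log_2F(r)=r/2+O(\log r)$.}

\medskip
The bounds extend to all groups which act completely reducibly on $\gl(V)$, and
they fail for general groups. They also fail for isotypic components whose type
has dimension greater than one.

\subsection*{Organization}
Section \ref{sec:nf} contains the normal form theory. In Section \ref{sec:split}
we identify the signs which distinguish orbits and prove the Orbit Splitting
Theorem. The two bounds for decomposable maps are proved in Section
\ref{sec:bounds}. Section \ref{sec:gens} deals with non-compact groups and other
isotypic components. An estimate for integer matrices, needed for the Length
Theorem, is proved in Appendix \ref{sec:mat}.

\section{Normal Forms in an Eigenspace of a Compact Group}\label{sec:nf}
We first find representatives of $\G$-orbits which are unique up to orthogonal
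transformations, and then pass to multiplicity spaces of $\sltwo$. The first step
follows the pattern of the Kostant--Sekiguchi correspondence \cite{sek,cm}; see
\cite{le} for cyclic gradings and \cite{alw} for a related reduction in
nonabelian cohomology. The second step is familiar from \cite{ss}. All modules
are real, finite dimensional and continuous.

\subsection{Structure Maps}
Let ${\cal P}$ be the space of positive definite symmetric maps of a Euclidean
space. It is a complete, simply connected Riemannian manifold of nonpositive
curvature. The maps $Q\mapsto g^*Qg$ and $Q\mapsto Q^{-1}$ are isometries, and the
geodesic from $Q$ to $Q'$ is $\tau\mapsto Q(Q^{-1}Q')^\tau$. By Cartan's fixed
point theorem, a compact group of isometries which preserves a nonempty closed
convex subset of ${\cal P}$ fixes a point of that subset, see
\cite[II.2.8 and II.10]{bh}.

\begin{proposition}\label{pro:ortho}
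There is an inner product on $V$ for which each $\gamma\in\Gamma$ is given by
\begin{equation}\label{eq:t}
\gamma(X)=tXt^{-1}\ \text{ if }\sigma(\gamma)=1,\qquad
\gamma(X)=tX^*t^{-1}\ \text{ if }\sigma(\gamma)=-1,
\end{equation}
with an orthogonal structure map $t$, which is unique up to sign.
\end{proposition}

\noindent\textbf{Proof.} Start with any inner product. The Skolem--Noether
theorem gives (\ref{eq:t}) with $|\det t|=1$ and $t$ unique up to sign. Inner
products up to scale correspond to maps $Q\in{\cal P}$ with $\det Q=1$, and also
to their adjoint operations $X\mapsto Q^{-1}X^*Q$. Conjugating such an operation
by $\gamma$ replaces $Q$ by $(t^{-1})^*Q^{\sigma(\gamma)}t^{-1}$. This is an
isometric action of $\Gamma$, so it has a fixed point. For the corresponding
inner product every $\gamma$ commutes with $*$. Writing (\ref{eq:t}) for this
inner product, we find that $t^*t$ is a scalar and hence equal to $I$.
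\hfill$\Box$

\medskip
We fix such an inner product. The map $\hat\gamma(g)=\gamma(g)^{\sigma(\gamma)}$
is an automorphism of $\Gl(V)$ with derivative
$\dot\gamma=\sigma(\gamma)\gamma$. Both commute with $*$, and $\hat\gamma$ acts
isometrically on ${\cal P}$. Since $\G$ is the fixed group of the $\hat\gamma$,
it is closed under adjoints and under positive square roots. So it contains the
polar factors of its elements. Its subgroup $\K=\G\cap\Or(V)$ consists of the
orthogonal maps which commute with all structure maps.

Let $e=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and
$e_\pm=e\pm e^*$. The matrices $e_+$ and $e_-$ generate a dihedral group
$D\subset\Or(2)$ of order eight. Define characters $a$ and $b$ of $D$ by
\[
\delta e_+\delta^{-1}=a(\delta)e_+,\qquad \delta e_-\delta^{-1}=b(\delta)e_-.
\]
Then $(a,b):D\to\{\pm1\}^2$ is onto with kernel $\{\pm I\}$. The group which
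governs the normal forms is
\[
H=\{(\gamma,t,\delta)\in\Gamma\times\Or(V)\times D\;|\;
\text{(\ref{eq:t}) holds},\ a(\delta)=\mu(\gamma),\
b(\delta)=\mu(\gamma)\sigma(\gamma)\}.
\]
It is a compact central extension of $\Gamma$ by a group of order four. It acts
on $V$ through $t$, and we regard $a$ and $b$ as characters of $H$. If $X_+$ and
$X_-$ are the symmetric and skew parts of $X$, then (\ref{eq:t}) gives
\begin{equation}\label{eq:ab}
X\in\g\iff hX_+h^{-1}=a(h)X_+\ \text{ and }\ hX_-h^{-1}=b(h)X_-\ \text{ for all }h\in H.
\end{equation}

Let $S_k$ be the $(k-1)$-st symmetric power of $\fR^2$, with the inner product
inherited from the tensor power. The $S_k$ are the irreducible $\sltwo$-modules,
and they are absolutely irreducible. On $S_k$ the element $e$ acts as a nilpotent
map $N_k$ with one Jordan block of size $k$, and $e^*$ acts as $N_k^*$. The group
$H$ acts orthogonally on $S_k$ through $\delta$.

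\subsection{Standard Maps}
Every $L$ is uniquely a sum $A+B+N$ of commuting maps, with $A$ diagonalizable
over $\fR$, $B$ semi-simple with imaginary spectrum and $N$ nilpotent. If
$L\in\g$, then uniqueness implies $A,B,N\in\g$.

\begin{definition}
A map $L=A+B+N$ is \emph{standard} if $A^*=A$, $B^*=-B$ and $[[N,N^*],N]=2N$.
\end{definition}

\begin{lemma}\label{lem:std}\textbf{\emph{(Standard Form Lemma)}}
\begin{itemize}\itemsep 0pt
\item[a)] Let $\pi_1,\ldots,\pi_r$ be a decomposition of $L\in\g$. Then there is
a $g\in\G$ such that $gLg^{-1}$ is standard and all $g\pi_ig^{-1}$ are symmetric.
\item[b)] Two standard maps in one $\G$-orbit lie in one $\K$-orbit.
\end{itemize}
\end{lemma}

We use the theorems of Jacobson--Morozov and Kostant in the following form, see
\cite[Section 3]{kos} and \cite[Sections 3.4 and 9.2]{cm}. Let $\bfz$ be a real
reductive Lie algebra and let $N\in[\bfz,\bfz]$ be nilpotent. Call $Z\in\bfz$ a
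\emph{characteristic} of $N$ if there is an $N^-\in\bfz$ with $[Z,N]=2N$,
$[Z,N^-]=-2N^-$ and $[N,N^-]=Z$. A characteristic $Z$ exists, and it determines
$N^-$. With $\bfu=\ker\ad_N\cap[N,\bfz]$, the set of all characteristics is
$Z+\bfu$, and $u\mapsto\exp(\ad_u)Z$ is a bijection from $\bfu$ onto this set.

\medskip\noindent\textbf{Proof of Lemma \ref{lem:std}.}
a) Let $\bfz$ be the centralizer of $A$, $B$ and the $\pi_i$ in $\gl(V)$. It is a
product of real and complex general linear algebras, and each $\dot\gamma$
preserves it. Since $\dot\gamma(N)=\mu(\gamma)\sigma(\gamma)N$, the $\dot\gamma$
also preserve the affine space of characteristics of $N$. Averaging gives a
characteristic $Z$ fixed by all $\dot\gamma$. Then
$\dot\gamma(N^-)=\mu(\gamma)\sigma(\gamma)N^-$ by uniqueness of $N^-$.

Let ${\cal C}$ be the set of $Q\in{\cal P}$ which satisfy
\[
QAQ^{-1}=A^*,\quad QBQ^{-1}=-B^*,\quad QN^-Q^{-1}=N^*,\quad Q\pi_iQ^{-1}=\pi_i^*.
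\]
The space $V$ is a direct sum of spaces $W\otimes S_k$ on which $A$ and the
$\pi_i$ are scalars, $B$ is zero or a multiple of a complex structure on $W$, and
$N$, $N^-$ act as $N_k$, $N_k^*$. Product inner products on these summands show
that ${\cal C}$ is not empty. If $Q,Q'\in{\cal C}$, then $Q^{-1}Q'$ and its real
powers commute with $A$, $B$, $N^-$ and the $\pi_i$. So the closed set ${\cal C}$
is convex. Applying $\dot\gamma$ to the defining equations shows that
$\hat\gamma$ preserves ${\cal C}$. Hence ${\cal C}$ contains an element $Q$ of
$\G$, and $g=Q^{1/2}$ has the required properties.

b) Let $L$ and $L'=gLg^{-1}=A'+B'+N'$ be standard, with $g\in\G$. In the
centralizer of $A'$ and $B'$, both $g[N,N^*]g^{-1}$ and $[N',N'^*]$ are
characteristics of $N'$, and both are fixed by all $\dot\gamma$. The unique
$u\in\bfu$ which carries the first to the second is then fixed as well. So
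$\exp u$ lies in $\G$, and it commutes with $L'$. After replacing $g$ by
$(\exp u)g$ we have $gN^*g^{-1}=N'^*$, and therefore $gL^*g^{-1}=L'^*$. It follows
that $g^*g$ commutes with $L$. Thus $g(g^*g)^{-1/2}\in\K$ carries $L$ to $L'$.
\hfill$\Box$

\subsection{Reduction and Reconstruction}
\begin{definition}
A \emph{system} is an $H$-module $W$ with two commuting maps $A$ and $B$, where
$A$ is diagonalizable over $\fR$, $B$ is semi-simple with imaginary spectrum, and
$hAh^{-1}=a(h)A$, $hBh^{-1}=b(h)B$ for all $h\in H$.
\end{definition}
Choose an inner product on $W$ for which $A$ is symmetric and $B$ is skew, and
average it over $H$. The result still has these properties, and we call it
\emph{adapted}. Taking orthogonal complements we see that every system is a
direct sum of irreducible systems.

\begin{theorem}\label{the:nf}\textbf{\emph{(Normal Form Theorem)}}\\
The $\G$-orbits in $\g$ correspond bijectively to the isomorphism classes of
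sequences of systems $(W_k,A_k,B_k)_{k\geq1}$ such that
$\bigoplus_kW_k\otimes S_k\cong V$ as $H$-modules. If the isomorphism is chosen
isometric for adapted inner products, then the orbit is that of
\begin{equation}\label{eq:nf}
L=\bigoplus_k\big((A_k+B_k)\otimes I+I\otimes N_k\big).
\end{equation}
In every decomposition of $L$ which cannot be refined, the number of terms is the
total number of irreducible summands of the $W_k$.
\end{theorem}

\noindent\textbf{Proof.} Isomorphic orthogonal $H$-modules are isometrically
isomorphic, by polar decomposition. The map (\ref{eq:nf}) is standard, and it lies
in $\g$ by (\ref{eq:ab}).

Conversely, every orbit contains a standard map $L=A+B+N$. It defines a
representation $\varrho$ of $\sltwo$ with $\varrho(e)=N$ and $\varrho(e^*)=N^*$,
which commutes with $A$ and $B$. For $(\gamma,t,\delta)\in H$ we have
$t\varrho(X)t^{-1}=\varrho(\delta X\delta^{-1})$, because by (\ref{eq:ab}) this
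holds for the generators $X=e_\pm$. So $H$, $A$ and $B$ act on the spaces
$W_k={\rm Hom}_{\sltwo}(S_k,V)$ and make them systems. The evaluation map
$\bigoplus W_k\otimes S_k\to V$ is an isomorphism of $H$-modules under which $L$
takes the form (\ref{eq:nf}).

By Lemma \ref{lem:std} b), standard maps in one $\G$-orbit give isomorphic
sequences. If standard maps $L$ and $L'$ give isomorphic sequences, then some
$g\in\Gl(V)$ commutes with $H$ and carries $(L,L^*)$ to $(L',L'^*)$. Its
orthogonal polar factor does the same and lies in $\K$. This proves the
bijection.

For the last statement we may assume by Lemma \ref{lem:std} a) that $L$ is
standard and the $\pi_i$ are symmetric. Symmetric idempotents which are fixed by
$\Gamma$ and commute with $L$ are exactly the orthogonal projections onto
subspaces invariant under $H$, $L$ and $L^*$. If the decomposition cannot be
refined, each $\pi_iV$ is therefore a minimal subspace of this kind. So it has the
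form $W\otimes S_k$ with $W$ an irreducible system.\hfill$\Box$

\section{Orbit Splitting}\label{sec:split}
By Theorem \ref{the:nf} we must count the sequences of systems which give both
the prescribed Jordan structure and the prescribed $H$-module $V$. The main point
is that the $H$-module $W\otimes S_k$ and the eigenvalues determine an
irreducible system $W$ up to two signs.

\subsection{Signs}
On an irreducible system the symmetric maps $A^2$ and $B^2$ commute with $H$, $A$
and $B$. Hence $A^2=\alpha^2I$ and $B^2=-\beta^2I$ with $\beta\geq0$. If $a=1$,
then $A$ itself is a scalar $\alpha\in\fR$. If $a\neq1$ we take $\alpha\geq0$, and
$H$ exchanges the eigenspaces of $A$ for $\alpha$ and $-\alpha$. We call
$(\alpha,\beta)$ the \emph{type} of the system, and $j=(\alpha,\beta,k)$ a
\emph{position}.

Given $L\in\g$, let $W_j$ be the sum of the summands of $W_k$ of type
$(\alpha,\beta)$, and put $n_j=k\dim W_j$. By (\ref{eq:nf}) all Jordan blocks of
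$L$ on $W_j\otimes S_k$ have size $k$. Their eigenvalues are $\alpha\pm i\beta$ if
$a=1$ and $\pm\alpha\pm i\beta$ if $a\neq1$, all with the same multiplicity. So
\emph{two maps in $\g$ are similar if and only if they have the same numbers
$n_j$.}

Fix a position. If $a\neq1$ and $\alpha\neq0$ we say that $P=A/\alpha$ is
\emph{present}, and if $\beta\neq0$ we say that $J=B/\beta$ is present. Let $C$ be
the commutative algebra generated by those of $P$ and $J$ which are present,
subject to $P^2=1$ and $J^2=-1$. It has dimension $1$, $2$ or $4$, and $H$ acts on
it by $P\mapsto a(h)P$ and $J\mapsto b(h)J$. A system of type $(\alpha,\beta)$ is
the same as an $H$-module with a compatible action of $C$. If it is nonzero, its
dimension is at least $\dim C$.

The following operations on such systems are commuting involutions:
\begin{itemize}\itemsep 0pt
\item[--] replacing $P$ by $-P$, if $P$ is present;
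\item[--] replacing $J$ by $-J$, if $J$ is present;
\item[--] tensoring with $a$, and tensoring with $b$, if $k$ is even.
\end{itemize}
Let $T$ be the product of one copy of $\fZ_2$ for each available operation. A
\emph{family} at position $j$ is a $T$-orbit $f$ of isomorphism classes of
irreducible systems of type $(\alpha,\beta)$. We denote its size by $s_f$.

\begin{lemma}\label{lem:sign}\textbf{\emph{(Sign Lemma)}}\\
Let $j=(\alpha,\beta,k)$ be a position.
\begin{itemize}\itemsep 0pt
\item[a)] For systems $W$ and $W'$ of type $(\alpha,\beta)$, the $H$-modules
$W\otimes S_k$ and $W'\otimes S_k$ are isomorphic if and only if $W$ and $W'$ have
the same number of irreducible summands in each family.
\item[b)] Every family has $1$, $2$ or $4$ elements.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof.} a) Let $H'=H$ if $k$ is odd and $H'=\ker a\cap\ker b$ if
$k$ is even. The trace of $\pm I\in D$ on $S_k$ is nonzero. Every other element of
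$D$ has eigenvalues $\xi$ and $-\xi$ with $\xi\neq0$, so its trace on $S_k$ is
$\xi^{k-1}\sum_{m=0}^{k-1}(-1)^m$. Thus the character of $S_k$ is nonzero exactly
on $H'$. Consequently $W\otimes S_k\cong W'\otimes S_k$ if and only if the
characters of $W$ and $W'$ agree on $H'$.

Let $c$ run through those of $1$, $P$, $J$, $PJ$ which belong to $C$. A system is
a representation of the compact group $\{\pm c\}\rtimes H$, so it is determined up
to isomorphism by the traces of the maps $ch$. The four operations multiply these
traces by signs. On $\bigoplus_{\tau\in T}\tau W$ the trace of $ch$ is therefore
$|T|\tr(h|W)$ if $c=1$ and $h\in H'$, and zero otherwise. Hence the characters of
$W$ and $W'$ agree on $H'$ if and only if
$\bigoplus_\tau\tau W\cong\bigoplus_\tau\tau W'$ as systems. This is the stated
condition.

b) If $P$ is present, then $P$ is an isomorphism of systems from $W$ to
$W\otimes a$. Likewise $J$, if present, is an isomorphism from $W$ to
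$W\otimes b$. So at most one of the operations $P\mapsto-P$ and $\otimes\,a$ acts
nontrivially on isomorphism classes, and at most one of $J\mapsto-J$ and
$\otimes\,b$. Thus $T$ acts through a group whose order divides four.\hfill$\Box$

\medskip
We shall twice use the following consequence of Frobenius reciprocity.

\begin{lemma}\label{lem:ind}
Let $U$ be a nonzero module for a closed subgroup of finite index in $H$. Every
irreducible system of type $(\alpha,\beta)$ which contains $U$ is a direct summand
of the system $C\otimes\Ind^HU$.
\end{lemma}

\noindent\textbf{Proof.} The inclusion $U\to W$ extends to an $H$-map
$\Ind^HU\to W$, and then $C$-linearly to a nonzero map of systems. This map is
onto, and it splits.\hfill$\Box$

\subsection{The Number of Orbits}
By the Sign Lemma, the $H$-module $Y_f=W\otimes S_k$ with $W\in f$ depends only on
the family $f$.

\begin{proposition}\label{pro:count}\textbf{\emph{(Counting Formula)}}\\
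For every $L\in\g$,
\begin{equation}\label{eq:count}
\nu(L)=\sum_{(m_f)}\ \prod_f\binom{m_f+s_f-1}{m_f}.
\end{equation}
Here $f$ runs through the families at all positions, and the sum is over the
nonnegative integers $m_f$ which satisfy
\[
\bigoplus_fY_f^{\oplus m_f}\cong V\qquad\text{and}\qquad
\sum_{f\text{ at }j}m_f\dim Y_f=n_j\ \text{ for all }j.
\]
\end{proposition}

\noindent\textbf{Proof.} Let $m_f$ be the number of summands of $W_j$ in the
family $f$. The two conditions say that the systems define an orbit in $\g$, and
that this orbit lies in the similarity class of $L$. The binomial coefficient
counts the multisets of $m_f$ elements of $f$.\hfill$\Box$

\begin{theorem}\label{the:split}\textbf{\emph{(Orbit Splitting Theorem)}}\\
Let $L\in\g$ be indecomposable. Then $\nu(L)\in\{1,2,4\}$ and
$\nu(L)\leq|\Gamma|$. Every map in $\g$ which is similar to $L$ is indecomposable.
If $L=A+B+N$ is standard, then every such map lies in the $\G$-orbit of one of the
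maps $\pm A\pm B\pm N$ and $\pm A\pm B\pm N^*$.
\end{theorem}

\noindent\textbf{Proof.} We have $V\cong W\otimes S_k$ with $W$ irreducible. The
orbits to be counted correspond to the systems $W'$ of the same type with
$W'\otimes S_k\cong V$. By the Sign Lemma these are exactly the members of the
family $f$ of $W$. So they are irreducible, and $\nu(L)=s_f\in\{1,2,4\}$.

Suppose $\Gamma$ is finite. The kernel of $H\to\Gamma$ acts on $V$ and on $S_k$ by
signs, so it acts on all members of $f$ by one real character $\zeta$. By Lemma
\ref{lem:ind} they are all summands of $C\otimes\Ind^H\zeta$, which has dimension
$|\Gamma|\dim C$. Each has dimension at least $\dim C$, so $s_f\leq|\Gamma|$.

The operations $P\mapsto-P$ and $J\mapsto-J$ change the signs of $A$ and $B$. Let
$k$ be even. Since $e_+\delta e_+^{-1}=a(\delta)\delta$, the action of $e_+\in D$
on $S_k$ gives an isometric $H$-map
$(W\otimes a)\otimes S_k\to W\otimes S_k$. It carries $N_k$ to $N_k^*$. In the same
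way $e_-$ shows that tensoring with $b$ amounts to replacing $N$ by $-N^*$.
\hfill$\Box$

\begin{remark}{\rm
For a nilpotent standard indecomposable map the orbits are those of $N$, $-N$,
$N^*$ and $-N^*$, whatever the group. They coincide if the Jordan blocks have odd
size. In Example \ref{ex:four} they are all distinct.\hfill$\rhd$}
\end{remark}

\section{Bounds for Decomposable Maps}\label{sec:bounds}

\subsection{Bounds in Terms of the Dimension}
\begin{theorem}\label{the:dim}\textbf{\emph{(Dimension Theorem)}}\\
For every $L\in\g$ we have $\nu(L)\leq M(n,|\Gamma|)$, unless $n=2$ and
$|\Gamma|\geq4$, in which case $\nu(L)\leq4$. For all $n$ and $p$ there is an
action of $\Gamma=\fZ_2^p$ for which the bound is attained.
\end{theorem}

The proof compares orbits with words. For each isomorphism class $U$ of
irreducible $H$-submodules of $V$ we introduce $\dim U$ letters. Let $\ell$ be the
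total number of letters. The structure maps span an algebra of dimension
$\sum_U(\dim U)^2/\dim{\rm End}_H(U)$, and this is at most $|\Gamma|$. Each term
is at least $\dim U$, so
\begin{equation}\label{eq:letters}
\ell\leq|\Gamma|,\quad\text{and}\quad\ell+2\leq|\Gamma|\ \text{ if some $U$ is
absolutely irreducible of dimension }2.
\end{equation}
For a module $Y=\bigoplus_UU^{\oplus y_U}$ built from these $U$, let
\[
w(Y)=\frac{(\dim Y)!}{\prod_U(y_U!)^{\dim U}}
\]
be the number of words in which each letter of $U$ occurs $y_U$ times. We call
them the words of $Y$. Concatenation gives $w(Y\oplus Y')\geq w(Y)w(Y')$. If $Y$
and $Y'$ are nonzero and have no letter in common, then concatenation in both
orders gives $w(Y\oplus Y')\geq2w(Y)w(Y')$.

We consider only families for which $Y_f$ is isomorphic to a submodule of $V$.
Such a family is \emph{exceptional} if $s_f=4$ and $\dim Y_f=2$. For a position
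$j=(\alpha,\beta,k)$ let $\nu_j(Y)$ be the number of isomorphism classes of systems
$W$ of type $(\alpha,\beta)$ with $W\otimes S_k\cong Y$. If it is nonzero, then by
the Sign Lemma $Y$ determines the multiplicities $m_f$ of the families at $j$, and
\begin{equation}\label{eq:nuj}
\nu_j(Y)=\prod_{f\text{ at }j}\binom{m_f+s_f-1}{m_f}\leq\prod_{f\text{ at }j}s_f^{m_f}.
\end{equation}

\begin{lemma}\label{lem:words}\textbf{\emph{(Word Lemma)}}
\begin{itemize}\itemsep 0pt
\item[a)] An exceptional family $f$ has position $j_0=(0,0,2)$, and $Y_f$ is
absolutely irreducible.
\item[b)] We have $\nu_j(Y)\leq2w(Y)$. If $m_f=0$ for all exceptional $f$, then
$\nu_j(Y)\leq w(Y)$.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof.} a) Let $W\in f$. If $s_f=4$, then $k$ is even or
$\dim C=4$. In particular $\dim Y_f$ is even. If moreover $\dim Y_f=2$, then $k=2$
and $\dim W=1$, so neither $P$ nor $J$ is present. The characters $a$, $b$ and $ab$
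must then all be nontrivial. Hence $\alpha=\beta=0$, and $H\to D$ is onto. The
latter implies that $W\otimes S_2$ is absolutely irreducible.

b) We first show that $s_f\leq w(Y_f)$ if $f$ is not exceptional. Suppose $Y_f$
uses only one letter. Then $H$ acts by scalars on $Y_f$, and so on $W$ and on
$S_k$. In that case $P$ is not present, the complex structures $J$ and $-J$ give
isomorphic systems, and $a=b=1$ if $k$ is even. So $s_f=1$. If $Y_f$ uses at least
two letters, then $w(Y_f)\geq\dim Y_f\geq2$, and $\dim Y_f\geq4$ when $s_f=4$. This
proves the claim.

Thus a non-exceptional family contributes at most $w(Y_f^{\oplus m_f})$ to the
product in (\ref{eq:nuj}). An exceptional family with $m=m_f\geq1$ contributes
\[
\binom{m+3}{3}\leq2\binom{2m}{m}=2w(Y_f^{\oplus m}).
\]
Here equality holds for $m=1$, and each further step multiplies the left side by
at most $5/2$ and the right side by at least $3$. By a) and the Sign Lemma,
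distinct exceptional families have no letter in common. The two concatenation
inequalities therefore absorb all factors $2$ but one.\hfill$\Box$

\medskip\noindent\textbf{Proof of Theorem \ref{the:dim}.}
Order the positions with $n_j>0$, with $j_0$ first if it occurs. Let $(Y_j)$ run
through the tuples of isomorphism classes of $H$-modules with $\dim Y_j=n_j$ and
$\bigoplus Y_j\cong V$. Then
\[
\nu(L)=\sum_{(Y_j)}\prod_j\nu_j(Y_j),\qquad\text{while}\qquad
\sum_{(Y_j)}\prod_jw(Y_j)\leq w(V).
\]
Indeed, the second sum counts the words of $V$ whose consecutive segments of
lengths $n_j$ are words of modules. We call these words \emph{admissible}. If no
exceptional family occurs in an orbit to be counted, then the Word Lemma and
(\ref{eq:letters}) give $\nu(L)\leq w(V)\leq M(n,|\Gamma|)$.

Otherwise $\nu(L)\leq2w(V)$ and $|\Gamma|\geq\ell+2\geq4$. For $n=2$ this gives
$\nu(L)\leq4$. For $n\geq3$ there are three cases.
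\begin{enumerate}\itemsep 0pt
\item Some letter occurs $m\geq2$ times in the words of $V$. Replacing one
occurrence by a new letter multiplies the multinomial coefficient by $m$. Hence
$2w(V)\leq M(n,\ell+1)\leq M(n,|\Gamma|)$.
\item Each letter occurs once and $n_{j_0}\geq4$. Since $\dim Y_f\geq2$ at $j_0$,
(\ref{eq:nuj}) gives $\nu_{j_0}(Y_{j_0})\leq2^{n_{j_0}}\leq n_{j_0}!=w(Y_{j_0})$. So
$\nu(L)\leq w(V)$.
\item Each letter occurs once and $n_{j_0}=2$. Then $\nu(L)$ is at most the number
of admissible words, if we count twice those which begin with both letters of a
two dimensional irreducible module. Exchange the second and third letters of such
a word. The first segment now contains only one of these two letters, so the new
word is not admissible. The exchange is injective, and again $\nu(L)\leq w(V)$.
\end{enumerate}
Examples \ref{ex:diag} and \ref{ex:four} show that the bounds are attained.
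\hfill$\Box$

\subsection{Bounds in Terms of the Length}
\begin{theorem}\label{the:length}\textbf{\emph{(Length Theorem)}}\\
There is an absolute constant $c$ such that every $L\in\g$ of length $r$ satisfies
\[
\nu(L)\leq(2r)^{c\,r^5\,2^{r/2}}.
\]
For every $r\geq6$ there are a compact group of automorphisms and an equivariant
map $L$ of length $r$ with $\nu(L)>2^{2^{\lfloor r/2\rfloor-3}}$.
\end{theorem}

The reason for this growth is that a map of length $r$ can be similar to maps in
$\g$ of much greater length. The next lemma limits this effect. It is proved in
Appendix \ref{sec:mat}.

\begin{lemma}\label{lem:mat}\textbf{\emph{(Matrix Lemma)}}\\
Let $y$ be an integer matrix with $\sum_id_iy_{ij}=0$ for all $j$ and
$\sum_jy_{ij}k_j=0$ for all $i$, where all $d_i$ and $k_j$ are positive. Suppose
that $y$ has at most $r$ negative entries, and that their absolute values add up
to at most $\theta$, where $\theta\geq2$. Then
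$|y_{ij}|\leq\theta^{2r^32^{r/2}}$ for all $i$ and $j$.
\end{lemma}

\noindent\textbf{Proof of Theorem \ref{the:length}.}
\underline{Upper bound.} Let $H_0$ be the kernel of $H\to D$. It has index at most
$8$ and acts trivially on $C$ and on all $S_k$. We say that two irreducible
$H_0$-modules are of the same \emph{kind} if they are conjugate under $H$. For an
irreducible $H_0$-module $U$, the system $C\otimes\Ind^HU$ is a sum of at most $32$
irreducible $H_0$-modules, all of the kind of $U$. Lemma \ref{lem:ind} now has two
consequences. An irreducible system is a sum of at most $32$ irreducible
$H_0$-modules of a single kind. There are at most $32$ irreducible systems of a
given type and kind.

Let $L$ have length $r$. Then at most $r$ kinds $i$ occur in $V$, and at most $r$
positions $j$ have $n_j>0$. Let $d_i$ be the dimension of the modules of kind $i$,
and let $k_j$ be the block size at position $j$. For an orbit in the similarity
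class of $L$, let $x_{ij}$ be the number of irreducible $H_0$-summands of kind $i$
in its system $W_j$. Then $\sum_id_ix_{ij}=n_j/k_j$, and $\sum_jx_{ij}k_j$ is the
number of summands of kind $i$ in $V$. Neither sum depends on the orbit.

The matrix $x^0$ of $L$ itself has at most $r$ nonzero entries, with sum at most
$32r$. So the Matrix Lemma applies to $y=x-x^0$ with $\theta=32r$, and all entries
of $x$ are at most $m=32r+(32r)^{2r^32^{r/2}}$. An orbit is determined by the
multiplicities of at most $32$ irreducible systems for each pair $(i,j)$, and each
multiplicity is at most $m$. Hence $\nu(L)\leq(m+1)^{32r^2}$.

\underline{Lower bound.} First let $r=2q+4$ with $q\geq1$. Sylvester's sequence is
defined by $c_1=2$ and $c_{i+1}=c_1\cdots c_i+1$. With $R=c_1\cdots c_q$, induction
gives $\sum_{i=1}^q1/c_i=1-1/R$ and $R\geq2^{2^{q-1}}$. Put
\[
d_0=2R,\qquad d_i=2R/c_i\quad(1\leq i\leq q),\qquad d_{q+1}=d_{q+2}=1,
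\]
so that $d_1+\cdots+d_{q+2}=2R$. Let $\Gamma=\prod_{i=0}^{q+2}\Or(d_i)$, let $U_i$
be the standard module of the $i$-th factor, and let
$V=\bigoplus_iU_i^{\oplus2R}$. We let $\Gamma$ act by conjugation and take
$\mu=1$.

Choose distinct real numbers $\alpha_0,\ldots,\alpha_{q+2}$. Consider the
equivariant maps which for each $j$ have $2R$ Jordan blocks of size $d_j$ with
eigenvalue $\alpha_j$. Here $a=b=1$, so $H$ acts on each $S_k$ by a sign. Up to
this sign the system at position $(\alpha_j,0,d_j)$ is a module
$\bigoplus_iU_i^{\oplus x_{ij}}$. By Theorem \ref{the:nf} the orbits of such maps
correspond to the nonnegative integer matrices $x$ with
\[
\sum_id_ix_{ij}=2R\ \text{ for all }j,\qquad\sum_jx_{ij}d_j=2R\ \text{ for all }i,
\]
and the length is the sum of the entries. One solution has $x_{0i}=x_{i0}=1$ for
$i\geq1$ and all other entries zero. It gives a map $L$ of length $2q+4$. Further
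solutions are
\[
{\rm diag}(1,c_1,\ldots,c_q)\oplus
\begin{pmatrix}l&2R-l\\2R-l&l\end{pmatrix},\qquad l=0,\ldots,2R.
\]
Hence $\nu(L)>2R>2^{2^{r/2-3}}$. For odd $r$ we add a factor $\Or(1)$ to $\Gamma$
and its standard module to $V$, with a new eigenvalue.\hfill$\Box$

\section{Generalizations}\label{sec:gens}
Two hypotheses remain: the group is compact, and $\g$ is an eigenspace. The first
can be weakened to complete reducibility.

\begin{proposition}\label{pro:red}
Let $n\geq2$ and let $\Gamma$ be any group of (anti)-automorphisms for which
$\gl(V)$ is completely reducible. Let $\mu:\Gamma\to\{\pm1\}$ be a character with
$\g\neq0$. Then some compact group of (anti)-automorphisms has $\g$ as an
eigenspace, and has the same group $\G$ and the same fixed elements as $\Gamma$. In
particular the bounds of Theorems \ref{the:split}, \ref{the:dim} and
\ref{the:length} hold for $\Gamma$.
\end{proposition}

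\noindent\textbf{Proof.} The normal subgroup $\Gamma_0=\ker\sigma\cap\ker\mu$ acts
completely reducibly by Clifford's theorem. Let ${\cal A}$ be its fixed algebra.
The invariant complement of ${\cal A}$ is orthogonal to ${\cal A}$ for the form
$\tr(XY)$, so this form is nondegenerate on ${\cal A}$. Hence ${\cal A}$ is
semi-simple. Its commutant ${\cal B}$ is then semi-simple with commutant
${\cal A}$.

The group $\Ad{\cal B}^\times$ contains $\Gamma_0$ and is normalized by $\Gamma$.
So it has index at most four in $\Gamma^+=\Gamma\cdot\Ad{\cal B}^\times$, which is
a Lie group with finitely many components. The action on $\g$ extends $\mu$ to
$\Gamma^+$. As a product of real, complex and quaternionic matrix algebras,
${\cal B}$ is spanned by a compact group ${\cal U}$ of units. In a Lie group with
finitely many components, every compact subgroup lies in a compact subgroup which
meets all components \cite[Chapter XV]{hoc}. Let $\Gamma'\subset\Gamma^+$ be such a
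subgroup containing $\Ad{\cal U}$. The eigenspace, the structure preserving group
and the fixed elements all lie in ${\cal A}$, both for $\Gamma$ and for $\Gamma'$.
On ${\cal A}$ the two groups induce the same maps, with the same values of $\sigma$
and $\mu$.\hfill$\Box$

\begin{example}{\rm
Complete reducibility cannot be omitted. Let $\Gamma$ consist of the conjugations
of $\gl(\fR^2)$ by the maps $I+\tau e$ with $\tau\in\fR$, and let $\mu=1$. Then
$\g=\fR I+\fR e$ is commutative and $\G$ acts trivially on it. So $e$ is
indecomposable and $\nu(e)$ is infinite.\hfill$\rhd$}
\end{example}

The action of $\G$ commutes with that of $\Gamma$, so it preserves every isotypic
component of $\gl(V)$. For compact $\Gamma$ the eigenspaces are the components of
one dimensional type. There is no finite bound for any other type.

\begin{theorem}\label{the:iso}
Let $\Gamma$ be a compact group, $\sigma:\Gamma\to\{\pm1\}$ a continuous character
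and $E$ an irreducible $\Gamma$-module with $\dim E\geq2$. Then $\Gamma$ acts on
some $\gl(V)$ by (anti)-automorphisms, with the given $\sigma$, in such a way that
one similarity class meets the isotypic component of type $E$ in a continuum of
$\G$-orbits.
\end{theorem}

\noindent\textbf{Proof.} Let $\Gamma$ act orthogonally on
$V=\fR^2\oplus(\fR^2\otimes E)$, trivially on both copies of $\fR^2$. Use these
maps as structure maps in (\ref{eq:t}). Choose orthonormal vectors $x,x'\in E$, and
put $v_\phi=(\cos\phi,\sin\phi)^T$. Let $X_\phi:\fR^2\to\fR^2\otimes E$ send the
standard basis to $v_0\otimes x$ and $v_\phi\otimes x'$, and let
\[
L_\phi=\begin{pmatrix}0&X_\phi^*\\X_\phi&0\end{pmatrix}.
\]
The symmetric maps of this block form make up a $\Gamma$-module isomorphic to
$E^{\oplus4}$, so $L_\phi$ lies in the component of type $E$. Each $X_\phi$ is an
isometric embedding, so the $L_\phi$ are all similar.

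Let $\Pi$ denote averaging over $\Gamma$. It commutes with the action of $\G$, so
$\tr\big(\Pi(L^2)^2\big)$ is constant on $\G$-orbits. The averages of $xx^*$ and
$x'x'^*$ are symmetric and commute with $\Gamma$, so both equal $I/\dim E$. Hence
\[
\Pi(L_\phi^2)=I\oplus\frac{(v_0v_0^*+v_\phi v_\phi^*)\otimes I}{\dim E},\qquad
\tr\big(\Pi(L_\phi^2)^2\big)=2+\frac{2+2\cos^2\phi}{\dim E}.
\]
The maps $L_\phi$ with $0\leq\phi\leq\pi/2$ therefore lie in distinct
$\G$-orbits.\hfill$\Box$

\appendix
\section{Integer Matrices with Positive Null Vectors}\label{sec:mat}
We prove the Matrix Lemma by imposing the rows of $y$ as equations on the positive
orthant, and bounding integer generators of the resulting cones. At most $r/2$ rows
can double the logarithm of their size. The others are handled by a count of
columns with a single negative entry, as in the theory of Leontief systems
\cite{vei}. We write $y=y^+-y^-$ for the positive and negative parts, and $|u|$ for
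the maximum norm.

\medskip\noindent\textbf{Proof of Lemma \ref{lem:mat}.}
We may assume $y\neq0$, and we delete all zero rows and columns. Each of the
remaining $q$ rows and $s$ columns contains a negative entry. After transposing if
necessary we have $q\leq s\leq r$.

\underline{Layers.} Order the rows so that $d_1\geq\cdots\geq d_q$. Cut them into
consecutive \emph{layers} $I_1,I_2,\ldots$ at the places where
$d_i>\theta d_{i+1}$. Within a layer the $d_i$ differ by a factor of at most
$\theta^{q-1}$. A column is \emph{born} in the first layer in which it has a
negative entry. It vanishes on all earlier layers, because a positive entry $y_{ij}$
there would give $d_i\leq d_iy_{ij}\leq\sum_{i'}d_{i'}y^-_{i'j}<d_i$.

In each column we mark one negative entry in the layer of its birth. A row is
\emph{bad} if it contains an unmarked negative entry. Let $b_l$ be the number of bad
rows in $I_l$. The total number of bad rows is at most $r-s$, and at most $q\leq s$.
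Therefore
\begin{equation}\label{eq:bad}
\sum_lb_l\leq r/2.
\end{equation}

\underline{Cones.} Let $K_l$ be the cone of all $u\in\fR^s$ with $u\geq0$ and
$(yu)_i=0$ for $i\in I_1\cup\cdots\cup I_l$. It contains the positive vector $(k_j)$.
Let $u\in K_{l-1}$ and $i\in I_l$. The sum of $d_{i'}(yu)_{i'}$ over the rows $i'$ in
$I_l$ and the later layers is zero. Hence $d_i(y^+u)_i$ is at most the sum of
$d_{i'}(y^-u)_{i'}$ over these rows, which is at most $\theta^{q-1}d_i\cdot\theta|u|$.
Since also $(y^-u)_i\leq\theta|u|$, we obtain
\begin{equation}\label{eq:row}
(y^+u)_i\leq\theta^q|u|\qquad\text{and}\qquad|(yu)_i|\leq\theta^q|u|.
\end{equation}

\underline{Generators.} Put $\Lambda=\theta^{2q^2}$, $\Delta_0=1$ and
$\Delta_l=\Lambda\Delta_{l-1}^{b_l+1}$. We claim that $K_l$ is generated by integer
vectors of norm at most $\Delta_l$. This is clear for $l=0$. Assume it for $l-1$. The
columns born in $I_l$ or later do not enter the equations of $K_{l-1}$. So we can take
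as generators of $K_{l-1}$ the unit vectors of these columns, together with nonzero
integer vectors of norm at most $\Delta_{l-1}$ which vanish at these columns.

Let $z$ be the integer matrix whose columns are the vectors $(yu)|_{I_l}$, one for each
generator $u$. Then $K_l$ consists of the sums $\sum\lambda_uu$ with $\lambda\geq0$ and
$z\lambda=0$. The cone of these $\lambda$ is generated by its nonzero elements of
minimal support. Take one, with support $\Sigma$. The columns of $z$ in $\Sigma$ have
rank $|\Sigma|-1$. So $|\Sigma|\leq|I'|+1$, where $I'$ is the set of rows in which one
of these columns is nonzero.

Each row in $I'$ has a negative entry of $z$ in some column $u\in\Sigma$. Suppose the row
is not bad. Then its negative entries in $y$ are marked, and lie in columns born in $I_l$.
So $u$ is the unit vector of a column whose marked entry is in this row. Different such
rows give different unit vectors. Thus $\Sigma$ contains at least $|I'|-b_l$ unit vectors,
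and at most $b_l+1$ other vectors.

By Cramer's rule we may scale $\lambda$ so that each $\lambda_u$ is, up to sign, a minor of
$z$ on the columns $\Sigma\setminus\{u\}$, the empty minor being $1$. By (\ref{eq:row}),
\[
\Big|\sum_{u\in\Sigma}\lambda_uu\Big|\leq(q+1)!\,\theta^{q^2}\prod_{u\in\Sigma}|u|
\leq\Lambda\Delta_{l-1}^{b_l+1},
\]
where we used $(q+1)!\leq2^{q^2}$. This proves the claim.

\underline{Conclusion.} From $b_l+1\leq2^{b_l}$ and (\ref{eq:bad}) we get
$\Delta_l\leq\Lambda^{l2^{r/2}}$. Let $y_{ij}>0$ with $i\in I_l$. Since $K_{l-1}$ contains a
positive vector, one of its generators $u$ has $u_j\geq1$. Then (\ref{eq:row}) gives
\[
y_{ij}\leq(y^+u)_i\leq\theta^q\Delta_{l-1}\leq\Lambda^{q2^{r/2}}\leq\theta^{2r^32^{r/2}}.
\]
The negative entries have absolute value at most $\theta$.\hfill$\Box$

\end{document}
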